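\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb, mathtools, mathrsfs, hyperref}
\calclayout
\numberwithin{equation}{section}\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\LL}{\mathbb L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\AB}[1]{\langle #1\rangle}

\begin{document}

\title[Multi-type Wright-Fisher equations with critical drifts]{Wright-Fisher stochastic heat equations with arbitrarily many types and critical drifts}
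\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stochastic heat equation
\[
\partial_t u_t(x)=\frac12\Delta u_t(x)+b(t,x,u_t(x))+\dot M_{t,x}
\]
on the real line, where $u_t(x)$ is a probability measure on a compact metric space of types and $\dot M$ is Wright-Fisher noise. With two types, $\dot M=\sqrt{u(1-u)}\dot W$. The drift is Borel and takes no mass from absent types. We prove weak existence and uniqueness in law whenever $b$ is dominated by a function in $L^q_tL^p_x$ with $1/p+2/q\le1$ and $p>1$. For every other pair $(p,q)$ uniqueness can fail, already with two types. For time-independent drifts, domination in $L\log L$ is sufficient, while domination in $L(\log L)^\alpha$ for all $\alpha<1$ is not. This extends theorems of Barnes, Mytnik and Sun and of Koskela and Tough, which treat two types and classes of bounded drifts $b(u)$.

The proof compares an arbitrary solution with a system of branching-coalescing Brownian motions. A coupling on the product type space bounds the error independently of the branching rate. This bound gives uniqueness, and it also makes a Picard iteration converge in total variation.
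\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
The subject of this paper is the stochastic partial differential equation (SPDE)
\begin{equation}\label{eq:SPDE}
\begin{cases}
\partial_t u_t(x)=\frac12\Delta u_t(x)+b(t,x,u_t(x))+\dot M_{t,x}, & t>0,\ x\in\R,\\
u_0(x)=f(x), & x\in\R.
\end{cases}
\end{equation}
Here $u_t(x)$ is a probability measure on a space $E$ of genetic types, and $b$ describes selection and mutation. The noise $\dot M$ is white in $(t,x)$, and its covariance in the type variable is that of one sample from $u_t(x)$. If $E=\{0,1\}$ and a measure is identified with its mass at $1$, the equation reads
\begin{equation}\label{eq:two}
\partial_t u=\tfrac12\Delta u+b(t,x,u)+\sqrt{u(1-u)}\,\dot W,
\end{equation}
with $\dot W$ a space-time white noise.

Earlier work on uniqueness in law concerns \eqref{eq:two} with $b=b(z)$ and $b(0)\ge0\ge b(1)$. Shiga \cite{Shi88} treated quadratic drifts by duality, and Athreya and Tribe \cite{AT00} extended this to a class of power series. Mueller, Mytnik and Ryzhik \cite{MMR21} used Girsanov's theorem when $|b(z)|\le C\sqrt{z(1-z)}$. Barnes, Mytnik and Sun \cite[Theorem 1.1]{BMS} proved weak well-posedness for
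\[
b(z)=\sum_{k=0}^\infty b_kz^k+b_\infty\1_{\{1\}}(z),
\qquad b_1\le-\sum_{0\le k\le\infty,\ k\ne1}|b_k|R^{k-1}\ \text{ for some }R\ge1.
\]
Such a drift may jump at a point where the noise vanishes. They showed that the corresponding stochastic differential equation can be ill-posed, so that the regularization is due to space. Mytnik and Weinberger \cite{MW25} proved a result of this kind for super-Brownian motion. The closest earlier result to ours is that of Koskela and Tough \cite[Theorem 1.1]{KT26}. It allows every Borel $b=b(z)$ with
\begin{equation}\label{eq:KT}
-Cz\le b(z)\le C(1-z),\qquad z\in[0,1],
\end{equation}
and it also covers bounded spatial domains, which we do not consider.

Stepping stone models with many types are classical; see \cite{Han90, DEFKZ}. However, we know of no well-posedness result for \eqref{eq:SPDE} with an irregular drift and more than two types. Two questions arise. \emph{Does the regularization persist for an arbitrary type space? How large may the drift be before it breaks down?}

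We show that it persists, with no analogue of \eqref{eq:KT}. The threshold for the size of the drift in $L^q_tL^p_x$ is $1/p+2/q=1$. This is the one-dimensional Ladyzhenskaya--Prodi--Serrin line, familiar from stochastic differential equations with additive noise \cite{KR05}. Scaling suggests why it appears here. Near $u=0$ the noise in \eqref{eq:two} is close to $\sqrt u\,\dot W$, a form which is preserved by $u\mapsto\epsilon^{-1}u(\epsilon^2t,\epsilon x)$. This map turns a bound $g(t,x)$ on the drift into $\epsilon g(\epsilon^2t,\epsilon x)$, and so multiplies its $L^q_tL^p_x$ norm by $\epsilon^{1-1/p-2/q}$.

\subsection{Main Results}
Let $E$ be a compact metric space. Write $\cP=\cP(E)$ for the probability measures on $E$, with the weak topology, and $\mathcal M_0$ for the finite signed measures of total mass zero. Put $\AB{\eta,\phi}=\int\phi\dd\eta$ and $\Cov_z(\phi,\phi')=\AB{z,\phi\phi'}-\AB{z,\phi}\AB{z,\phi'}$. For $\eta\in\mathcal M_0$ with Jordan decomposition $\eta^+-\eta^-$, let
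\[
\|\eta\|:=\sup_A|\eta(A)|=\eta^+(E)=\eta^-(E).
\]
Thus $\|z-z'\|$ is the total variation distance, and we use this notation for laws on other spaces too. A measure-valued map is measurable if the mass that it gives to each Borel set is measurable. Jordan decompositions and minima of such maps are again measurable \cite{DF64}.

A \emph{drift} is a measurable map $b:\R_+\times\R\times\cP\to\mathcal M_0$. It is \emph{admissible} if
\begin{equation}\label{eq:adm}
b^-(t,x,z)\ll z\qquad\text{for all }(t,x,z).
\end{equation}
For two types this is the condition $b(t,x,0)\ge0\ge b(t,x,1)$. An \emph{envelope} of $b$ is a Borel function $g:\R_+\times\R\to[0,\infty)$ such that $\|b(t,x,z)\|\le g(t,x)$ for all $(t,x,z)$. For $p,q\in[1,\infty]$ we use the uniformly local norms and classes
\[
\|\varphi\|_p:=\sup_{a\in\R}\|\varphi\|_{L^p([a,a+1])},\qquad
\LL^q_p:=\big\{g:\ t\mapsto\|g(t,\cdot)\|_p\text{ is in }L^q([0,T])\text{ for all }T\big\}.
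\]

We now define solutions. On a filtered probability space satisfying the usual conditions, let $u_t(x)\in\cP$ and $\beta_t(x)\in\mathcal M_0$ be progressively measurable random fields. Assume that $u$ is continuous on $(0,\infty)\times\R$ and that $\|\beta_t(x)\|\le g(t,x)$ for a deterministic $g\in\LL^1_1$. We call $(u,\beta)$ a \emph{Wright-Fisher field} with envelope $g$ if, for $\varphi\in\mathcal C_c^\infty(\R)$ and $\phi\in\mathcal C(E)$, the processes
\begin{multline}\label{eq:MP}
M_t(\varphi,\phi):=\int\varphi(x)\AB{u_t(x)-u_0(x),\phi}\dd x\\
-\int_0^t\!\!\int\Big(\tfrac12\varphi''(x)\AB{u_s(x),\phi}+\varphi(x)\AB{\beta_s(x),\phi}\Big)\dd x\dd s
\end{multline}
are continuous martingales with
\begin{equation}\label{eq:QV}
\big\langle M(\varphi_1,\phi_1),M(\varphi_2,\phi_2)\big\rangle_t
=\int_0^t\!\!\int\varphi_1(x)\varphi_2(x)\Cov_{u_s(x)}(\phi_1,\phi_2)\dd x\dd s.
\end{equation}
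We call $u$ a \emph{solution} of \eqref{eq:SPDE} if in addition $u_0=f$ and $\beta_t(x)=b(t,x,u_t(x))$. The equation is \emph{weakly well-posed} if a solution exists and all solutions have the same law on $\mathcal C((0,\infty)\times\R,\cP)$. For two types this martingale problem is equivalent to the usual mild formulation of \eqref{eq:two}; see \cite{KS88, Shi94}.

Let $G_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$, and let $P_t$ be convolution with $G_t$. H\"older's inequality on unit intervals gives
\begin{equation}\label{eq:heat}
\|P_t\varphi\|_\infty\le C_T\,t^{-1/(2p)}\|\varphi\|_p,\qquad 0<t\le T.
\end{equation}
Every envelope that occurs in our proofs satisfies
\begin{equation}\label{eq:H0}
g\in\LL^q_p\quad\text{for some }p,q\text{ with }1/p+2/q<3/2.
\end{equation}
By the standard argument \cite{Wal86, Shi94}, $M(\cdot,\phi)$ then extends to a martingale measure $M^\phi$, and for $0\le s\le t$ and $x\in\R$, almost surely
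\begin{multline}\label{eq:mild}
\AB{P_{t-s}u_s(x),\phi}=\AB{P_tu_0(x),\phi}+\int_0^s\AB{P_{t-r}\beta_r(x),\phi}\dd r\\
+\int_0^s\!\!\int G_{t-r}(x-y)\,M^\phi(\mathrm dr\,\mathrm dy).
\end{multline}

\begin{theorem}\label{thm:Main}
Let $E$ be a compact metric space and let $f:\R\to\cP$ be measurable. Let $b$ be an admissible drift with an envelope $g$ that satisfies one of the following conditions:
\begin{itemize}
\item[(H1)] $g\in\LL^q_p$ for some $p,q\in[1,\infty]$ with $1/p+2/q\le1$ and $p>1$;
\item[(H2)] $g$ does not depend on $t$, and $\int_{\{g>N\}}g\log g\dd x<\infty$ for some $N\ge1$.
\end{itemize}
Then \eqref{eq:SPDE} is weakly well-posed.
\end{theorem}

No smallness is required on the critical line. The next theorem shows that both conditions are sharp.

\begin{theorem}\label{thm:Sharp}
In each of the following two cases there is a drift $b(t,x,z)\ge0$ for \eqref{eq:two}, smooth in $z$ and vanishing at $z=0$ and $z=1$, for which uniqueness in law fails from the initial value $0$:
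\begin{itemize}
\item[(i)] $b$ has an envelope which belongs to $\LL^q_p$ whenever $1/p+2/q>1$;
\item[(ii)] $b$ does not depend on $t$, and has an envelope $g(x)$ with $\int g\log^\alpha(2+g)\dd x<\infty$ for every $\alpha\in[0,1)$.
\end{itemize}
\end{theorem}

The envelope in (ii) lies in $\LL^\infty_1$. Both examples can be placed on two points of any larger $E$, by setting $b=0$ at measures that are not carried by these points. We therefore obtain the whole range of exponents.

\begin{corollary}
Suppose that $E$ has at least two points, and let $p,q\in[1,\infty]$. Equation \eqref{eq:SPDE} is weakly well-posed for all initial values and all admissible drifts with an envelope in $\LL^q_p$ if and only if $1/p+2/q\le1$ and $(p,q)\ne(1,\infty)$.
\end{corollary}

The proof also gives Lipschitz dependence on the data in total variation. We state it for bounded drifts.

\begin{theorem}\label{thm:TV}
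Let $u$ and $u'$ solve \eqref{eq:SPDE} with data $(b,f)$ and $(b',f')$, where $b$ and $b'$ are admissible and have the constant envelope $K$. For $0<t\le T$ and $x_1,\dots,x_n\in\R$, the total variation distance between the laws of $(u_t(x_l))_{l\le n}$ and $(u'_t(x_l))_{l\le n}$ is at most
\[
Cn\Big(t^{-1/2}\sup_x\|f(x)-f'(x)\|+t^{1/2}\sup_{s,x,z}\|b(s,x,z)-b'(s,x,z)\|\Big).
\]
The constant $C$ depends only on $K$ and $T$, and not on $E$.
\end{theorem}

\subsection{Examples}
\subsubsection{Examples with many types}
For $E=\{1,\dots,d\}$, equation \eqref{eq:SPDE} is the system
\[
\partial_tu^i=\tfrac12\Delta u^i+b_i(t,x,u)+\sum_{j\ne i}\sqrt{u^iu^j}\,\dot W^{ij},
\]
where $(W^{ij})_{i<j}$ are independent white noises and $W^{ji}=-W^{ij}$. Theorem \ref{thm:Main} covers every bounded Borel $b$ such that $\sum_ib_i=0$ and $b_i\ge0$ on $\{z_i=0\}$. One example is the cyclic competition
\[
b_i(z)=(z_iz_{i+1})^\alpha-(z_{i-1}z_i)^\alpha,\qquad \alpha\ge0,
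\]
with indices modulo $d$ and $0^0:=0$. For $E=[0,1]$ one may take $b(z)=\delta_{\bar z}-z$, where $\bar z$ is the mean or the lower median of $z$. In this model new types are created according to the exact local composition of the population.

\subsubsection{Examples with unbounded drifts}
For two types, let $b_0$ be a bounded Borel function with $b_0(0)\ge0\ge b_0(1)$. This includes all the drifts of \cite{BMS} and \cite{KT26}, as well as $b_0=-\1_{(0,1]}$, which violates \eqref{eq:KT}. Theorem \ref{thm:Main} applies to $|x|^{-\alpha}b_0(z)$ for $0\le\alpha<1$, and to $t^{-\alpha}b_0(z)$ for $0\le\alpha<1/2$, where the drift is set to zero at the singularity.

\subsection{The dual particle system}
Call $c$ a \emph{voting drift} of rate $\lambda>0$ if
\begin{equation}\label{eq:voting}
c(t,x,z)=\lambda\big(\Gamma(t,x,z)-z\big)\quad\text{for a measurable }\Gamma:\R_+\times\R\times\cP\to\cP.
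\end{equation}
The drifts in \eqref{eq:KT} are exactly the two-type voting drifts that do not depend on $(t,x)$. A voting drift has a dual system of Brownian particles. Pairs of particles coalesce according to their intersection local time. Each particle is replaced at rate $\lambda$ by infinitely many children, and its type is drawn from $\Gamma$ evaluated at the empirical law of their types.

The ingredients of this system are known. Infinite offspring numbers, and the fact that coalescence keeps them under control, are due to Barnes, Mytnik and Sun \cite{BMS24, BMS}. Voting rules of this kind appear in \cite{EFP17, CHS22, KLS23} and, for \eqref{eq:two}, in \cite{KT26}. Function-valued duals go back to Dawson and Hochberg \cite{DH82}.

A general admissible drift is only a limit of voting drifts with $\lambda\to\infty$, and estimates that count dual particles blow up in this limit. The main new step, Proposition \ref{prop:Uniform}, is a bound that does not involve $\lambda$. To prove it we couple two solutions as a single Wright-Fisher field with type space $E\times E$. When the off-diagonal mass is small, it is exactly zero at most sites. At those sites the two drifts agree, however irregular they are. Once this bound is known, uniqueness follows by approximation, in the spirit of Stroock and Varadhan \cite{SV79}.

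\subsection{Organization of the paper}
Section \ref{sec:Duality} constructs the dual, states three propositions about it, and deduces uniqueness and Theorem \ref{thm:TV}. Section \ref{sec:Analysis} contains the estimates on the particle system. Section \ref{sec:Proofs} proves the duality formula and the uniform bound. Existence is proved in Section \ref{sec:Existence}, and Theorem \ref{thm:Sharp} in Section \ref{sec:Sharp}. Three routine lemmas are proved in the Appendix.

\section{Duality}\label{sec:Duality}
\subsection{The construction of the dual particle system}
A \emph{state} is a pair $\xi=(\mathbf x,h)$. Here $\mathbf x=(x_i)_{i\in I}$ is a non-empty, at most countable list of real numbers with finitely many distinct entries, and $h:E^I\to[0,1]$ is Borel. The state is \emph{finite} if $I$ is finite. For measurable $f:\R\to\cP$ and $\eta:\R\to\mathcal M_0$, put
\[
H(f,\xi):=\int h\dd\bigotimes_{i\in I}f(x_i),\qquad
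H'(f,\eta,\xi):=\sum_{i\in I}\int h\dd\Big(\eta(x_i)\otimes\bigotimes_{j\ne i}f(x_j)\Big),
\]
the latter for finite states only. Since $0\le h\le1$,
\begin{equation}\label{eq:Hprime}
|H'(f,\eta,\xi)|\le\sum_{i\in I}\|\eta(x_i)\|.
\end{equation}
The dual is defined on its own probability space, with expectation $\tE$.

\emph{Coalescence.} We use the construction of Tribe \cite{Tri95}. Identify $I$ with $\N$ or with an initial segment of $\N$. Let $B^i$ be independent Brownian motions started at $x_i$. For $i<j$ let $\ell^{ij}_r=\int_0^r\delta_0(B^i_s-B^j_s)\dd s$, which is half the semimartingale local time of $B^i-B^j$ at $0$. Given the paths, the pairs $(i,j)$ carry independent Poisson clocks with intensities $\mathrm d\ell^{ij}$. Particle $1$ lives forever. Inductively, particle $j$ dies at the first ring of a clock $(i,j)$, $i<j$, at which $i$ is alive, and it then merges into $i$. Let $I_r$ be the set of particles alive at time $r$, and let $a_r(j)\in I_r$ be the particle reached from $j$ by following the mergers. Define
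\[
\xi^0_r:=\Big((B^i_r)_{i\in I_r},\ (v_i)_{i\in I_r}\mapsto h\big((v_{a_r(j)})_{j\in I}\big)\Big).
\]

This system is Markov. It is also \emph{consistent}: for $J\subset I$, the lines $(B_r^{a_r(j)})_{j\in J}$ form a coalescing system started from $(x_j)_{j\in J}$. Indeed, finitely many lines involve only finitely many particles, and the dynamics of a finite system do not depend on the labels. By \cite[Theorem 1.4 and Proposition 1.5]{BMS24}, the system started from infinitely many particles at $0$ satisfies
\begin{equation}\label{eq:CDI}
\tE|I_r|\le C_T\,r^{-1/2},\qquad0<r\le T.
\end{equation}
For that system, define the even function $k_r(y):=\tE\sum_{i\in I_{r/2}}G_{r/2}(y-B^i_{r/2})$. Then
\begin{equation}\label{eq:k}
\|k_r*\varphi\|_\infty\le C_T\,r^{-1/2}\|P_{r/2}\varphi\|_\infty,\qquad0<r\le T.
\end{equation}
Now consider any initial state, and let $S$ be its set of distinct positions. Using consistency and ignoring the mergers after time $r/2$, we get
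\begin{equation}\label{eq:intensity0}
\tE\sum_{i\in I_r}\varphi(B^i_r)\le\sum_{x\in S}k_r*\varphi(x),\qquad\varphi\ge0.
\end{equation}
In particular, almost surely $\xi^0_r$ is finite for $r>0$ and $\int_0^r|I_s|\dd s<\infty$.

\emph{Branching.} For $\mathbf v\in E^\N$, let $L(\mathbf v)$ be the weak limit of $m^{-1}\sum_{j\le m}\delta_{v_j}$ if it exists, and $\delta_{v_1}$ otherwise. The map $L$ is Borel, and $L=z$ almost surely under $z^{\otimes\N}$. Fix a voting drift $c$ together with its representation \eqref{eq:voting}. Given a finite state $\xi=(\mathbf x,h)$, $i\in I$ and $s\ge0$, form the state $\xi^{i,s}$ as follows. Replace particle $i$ by countably many particles at $x_i$, with type variables $\mathbf v'\in E^\N$, and replace $h$ by
\[
\big(\mathbf v',(v_j)_{j\ne i}\big)\mapsto\int h(\mathbf v)\,\Gamma\big(s,x_i,L(\mathbf v')\big)(\mathrm dv_i).
\]
Integrating out $\mathbf v'$ shows that
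\begin{equation}\label{eq:generator}
\lambda\sum_{i\in I}\big(H(f,\xi^{i,s})-H(f,\xi)\big)=H'\big(f,c(s,\cdot,f(\cdot)),\xi\big).
\end{equation}

The dual $(\xi_r)_{0\le r\le t}$ with horizon $t$ follows $\xi^0$ until the time $\tau_1$ at which $\lambda\int_0^r|I_s|\dd s$ reaches an independent standard exponential variable. If $\tau_1<t$, a particle $i\in I_{\tau_1}$ is chosen uniformly, and the state jumps to $(\xi^0_{\tau_1})^{i,t-\tau_1}$. The procedure then starts afresh from that state. This produces branching times $\tau_1<\tau_2<\cdots$, whose laws are absolutely continuous on $(0,t]$. They do not accumulate, by Lemma \ref{lem:intensity} below. The function carried by $\xi_r$ is jointly measurable in the sample point and the type variables, so the expectations below are well defined.

From now on $F$ denotes a functional
\[
F(f)=\Phi(f(x_1),\dots,f(x_n)),\qquad\Phi:\cP^n\to[0,1]\text{ Borel}.
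\]
Unless stated otherwise, the dual starts with infinitely many particles at each $x_l$ and with $h=\Phi(L(\mathbf v^1),\dots,L(\mathbf v^n))$. Then $H(f,\xi_0)=F(f)$. We put
\[
Q^c_{s,t}F(f):=\tE H(f,\xi_{t-s}),\qquad0\le s<t.
\]

\subsection{The duality formula}
In Sections \ref{sec:Duality}--\ref{sec:Existence}, unless stated otherwise, $g$ satisfies (H1) or (H2), and $g\ge1$. The last assumption costs nothing, since $g$ can be replaced by $g\vee1$. Define
\[
\cK\varphi(t,x):=\int_0^t\!\!\int k_{t-s}(x-y)\varphi(s,y)\dd y\dd s,\qquad\cT\varphi:=\cK(g\varphi).
\]
For a Borel function $\gamma\ge0$ on $\R_+\times\R$ and $s<t$, let $R_\gamma:=\sum_{j\ge0}R_\gamma^{(j)}$, where
\begin{align*}
R_\gamma^{(0)}(t,x;s,y)&:=k_{t-s}(x-y),\\
R_\gamma^{(j+1)}(t,x;s,y)&:=\int_s^t\!\!\int k_{t-r}(x-x')\gamma(r,x')R^{(j)}_\gamma(r,x';s,y)\dd x'\dd r.
\end{align*}
We write $R_\gamma\varphi(t,x)=\int_0^t\!\int R_\gamma(t,x;s,y)\varphi(s,y)\dd y\dd s$. For $\Lambda>0$ and $\varphi\ge0$,
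\begin{equation}\label{eq:series}
R_{\Lambda g}(g\varphi)=\sum_{j\ge0}\Lambda^j\cT^{j+1}\varphi.
\end{equation}
Call $t>0$ \emph{regular} if $\sup_x\sum_{j\ge0}\Lambda^j\cT^j1(t,x)<\infty$ for every $\Lambda>0$. At a regular time, $R_\Lambda g\le R_{\Lambda g}g<\infty$. The following two lemmas are proved in Section \ref{sec:Analysis}.

\begin{lemma}\label{lem:regular}
Almost every $t>0$ is regular. If $g$ is constant, every $t>0$ is regular. Moreover, for each constant $\Lambda>0$,
\begin{equation}\label{eq:Rconst}
\int R_\Lambda(t,x;s,y)\dd y\le C_{\Lambda,T}\,(t-s)^{-1/2},\qquad0\le s<t\le T.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:intensity}
The dual has finitely many branching events almost surely. For $0\le s<t$, the intensity measure of the particles of $\xi_{t-s}$ is at most $\sum_{l=1}^nR_\lambda(t,x_l;s,y)\dd y$.
\end{lemma}

The duality formula holds for an arbitrary Wright-Fisher field, with a remainder term. For such a field $(u,\beta)$ and a drift $c$, put
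\[
\cE^c(s,y):=\E\|\beta_s(y)-c(s,y,u_s(y))\|.
\]

\begin{proposition}\label{prop:Duality}
Let $(u,\beta)$ be a Wright-Fisher field with envelope $g$, let $c$ be a voting drift of rate $\lambda$, and let $t$ be regular. Then
\begin{equation}\label{eq:Duality}
\E F(u_t)-\E Q^c_{0,t}F(u_0)=\int_0^t\E\tE H'\big(u_s,\beta_s-c(s,\cdot,u_s(\cdot)),\xi_{t-s}\big)\dd s.
\end{equation}
The absolute value of either side is at most $\sum_{l=1}^nR_\lambda\cE^c(t,x_l)$.
\end{proposition}

In particular, taking $g=\lambda\vee1$, we see that every solution $u$ with data $(c,f)$ satisfies
\begin{equation}\label{eq:exact}
\E F(u_t)=Q^c_{0,t}F(f),\qquad t>0.
\end{equation}

\begin{proposition}\label{prop:Voting}
For every compact metric type space, every voting drift and every measurable initial value, \eqref{eq:SPDE} has a solution.
\end{proposition}

The third proposition replaces the rate $\lambda$ by twice the envelope.

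\begin{proposition}\label{prop:Uniform}
Let $c$ be a voting drift of any rate with envelope $g$. For measurable $f,f':\R\to\cP$ and $0\le s<t$,
\begin{equation}\label{eq:Lip}
|Q^c_{s,t}F(f)-Q^c_{s,t}F(f')|\le\sum_{l=1}^n\int R_{2g}(t,x_l;s,y)\|f(y)-f'(y)\|\dd y.
\end{equation}
For every Wright-Fisher field $(u,\beta)$ with envelope $g$ and every regular $t$,
\begin{equation}\label{eq:Uniform}
|\E F(u_t)-\E Q^c_{0,t}F(u_0)|\le\sum_{l=1}^nR_{2g}\cE^c(t,x_l).
\end{equation}
\end{proposition}

Propositions \ref{prop:Duality} and \ref{prop:Uniform} are proved in Section \ref{sec:Proofs}, and Proposition \ref{prop:Voting} in Section \ref{sec:Existence}. The proof of each uses only the propositions stated before it.

Given an admissible drift $b$ with envelope $g$, define
\begin{equation}\label{eq:trunc}
b_m:=\theta_mb^+-(b^-\wedge mz),\qquad\theta_m:=\frac{(b^-\wedge mz)(E)}{b^-(E)},
\end{equation}
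with $\theta_m:=1$ where $b=0$. Since $z+b_m/m\in\cP$, this is a voting drift of rate $m$, and it has envelope $g$. By \eqref{eq:adm} we have $\theta_m\uparrow1$. Hence
\begin{equation}\label{eq:truncconv}
g\ge\|b-b_m\|=(1-\theta_m)\|b\|\longrightarrow0\quad\text{at every }(t,x,z).
\end{equation}

\begin{proof}[Proof of the weak uniqueness part of Theorem \ref{thm:Main}]
Let $u$ be a solution, with filtration $(\mathscr F_t)$. Let $t$ be regular and $0\le s<t$. Let $Z\ge0$ be bounded and $\mathscr F_s$-measurable, with $\E Z=1$. Under $Z\dd\PP$, the process $(u_{s+r})_{r\ge0}$ is a Wright-Fisher field with envelope $g(s+\cdot,\cdot)$, and $t-s$ is regular for this envelope. So \eqref{eq:Uniform} gives
\[
\big|\E[ZF(u_t)]-\E[Z\,Q^{b_m}_{s,t}F(u_s)]\big|\le\|Z\|_\infty\sum_{l=1}^nR_{2g}\cE^{b_m}(t,x_l).
\]
The right-hand side tends to $0$ by \eqref{eq:truncconv} and dominated convergence, because $R_{2g}g(t,x_l)<\infty$.

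Taking $s=0$ and $Z=1$, we see that $b$ and $f$ determine the law of $u_t$. Next let $t_1<\dots<t_j=s$, and let $Z$ be a function of $(u_{t_1},\dots,u_{t_j})$. We see that the law of this vector determines the law of $(u_{t_1},\dots,u_{t_j},u_t)$. By induction, all solutions have the same finite-dimensional distributions at regular times. These times are dense and solutions are continuous, so all solutions have the same law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV}]
Take $g=K\vee1$, so that all times are regular. Apply \eqref{eq:Uniform} with $c=b_m$ to both $u$ and $u'$, and apply \eqref{eq:Lip} with $s=0$. As $m\to\infty$, \eqref{eq:truncconv} gives
\begin{multline*}
|\E F(u_t)-\E F(u'_t)|\\
\le\sum_{l=1}^n\Big(\sup\|f-f'\|\int R_{2g}(t,x_l;0,y)\dd y+\sup\|b-b'\|\,R_{2g}1(t,x_l)\Big).
\end{multline*}
Now use \eqref{eq:Rconst} and take the supremum over $\Phi$.
\end{proof}

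\section{Analysis for the dual particle system}\label{sec:Analysis}
\subsection{Regular times}
This is where (H1) and (H2) are used.

\begin{proof}[Proof of Lemma \ref{lem:regular}]
Fix $T>0$. Assume first (H1). By decreasing $q$, we may suppose that $1/p+2/q=1$. Since $p>1$, we then have $2\le q<\infty$. Put $\bar g(s)=\|g(s,\cdot)\|_p$ and
\[
\mathcal S\psi(t):=\int_0^t(t-s)^{1/q-1}\bar g(s)\psi(s)\dd s,\qquad t\in[0,T].
\]
By \eqref{eq:heat} and \eqref{eq:k}, $\|k_r*\varphi\|_\infty\le Cr^{1/q-1}\|\varphi\|_p$. Hence $\sup_x\cT^j1(t,x)\le C^j\mathcal S^j1(t)$.

Give $L^4([0,T])$ the norm $\|e^{-\vartheta t}\psi(t)\|_{L^4}$, where $\vartheta>0$. Split $\bar g$ at a level $N$. Let $1/a=1/4+1/q$, so that $1<a<4$. By the Hardy--Littlewood--Sobolev inequality, convolution with $|r|^{1/q-1}$ is bounded from $L^a$ to $L^4$. We use this and H\"older's inequality for the large part of $\bar g$, and Young's inequality for the bounded part. The operator norm of $\mathcal S$ is then at most
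\[
C_q\|\bar g\1_{\{\bar g>N\}}\|_{L^q([0,T])}+N\int_0^\infty r^{1/q-1}e^{-\vartheta r}\dd r.
\]
Choosing first $N$ and then $\vartheta$ large makes this as small as we wish. Therefore $\sum_j\Lambda^j\mathcal S^j1\in L^4([0,T])$ for every $\Lambda\in\N$, and almost every $t\le T$ is regular.

Now assume (H2), which includes the case of constant $g$. Put $\kappa(r)=\|k_r*g\|_\infty$. For $r\le N^{-4}$, split $g$ at the level $r^{-1/4}$ and use \eqref{eq:k} to get
\[
\kappa(r)\le Cr^{-3/4}+Cr^{-1}\int g\1_{\{g>r^{-1/4}\}}\dd x.
\]
The integral of the last term over $(0,N^{-4})$ is $4C\int_{\{g>N\}}g\log(g/N)\dd x<\infty$. Also $\kappa$ is bounded on $[N^{-4},T]$, so $\kappa\in L^1([0,T])$. For the norm $\sup_{t\le T,x}e^{-\vartheta t}|\varphi(t,x)|$, the operator norm of $\cT$ is at most $\int_0^Te^{-\vartheta r}\kappa(r)\dd r$. This tends to $0$ as $\vartheta\to\infty$, so every $t\le T$ is regular.

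Finally, $\int R^{(j)}_\Lambda(t,x;s,y)\dd y$ is at most $\Lambda^jC^{j+1}$ times the $(j+1)$-fold convolution of $r^{-1/2}$, evaluated at $t-s$. That convolution equals
\[
(t-s)^{(j-1)/2}\prod_{i=1}^j\int_0^1r^{i/2-1}(1-r)^{-1/2}\dd r.
\]
The factors tend to $0$ as $i\to\infty$, so summing over $j$ gives \eqref{eq:Rconst}.
\end{proof}

\subsection{The intensity of the particles}
Non-explosion for such systems is due to \cite[Theorem 1.4]{BMS}. We give a direct argument, since we also need the positions of the particles.

\begin{proof}[Proof of Lemma \ref{lem:intensity}]
Let $\rho^j_r$ be the intensity measure at time $r$ of the system in which only the first $j$ branching events are carried out. Let $X_j$ be the position of the $j$-th event, and let $\varphi\ge0$. At time $\tau_j$, the $j$-th system differs from the $(j-1)$-th only by additional particles at $X_j$. Afterwards both systems only coalesce. By consistency and \eqref{eq:intensity0},
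\[
\rho^j_r(\varphi)\le\rho^{j-1}_r(\varphi)+\tE\big[\1_{\{\tau_j<r\}}\,k_{r-\tau_j}*\varphi(X_j)\big].
\]
Before $\tau_j$, the dual agrees with the $(j-1)$-th system. So the points $(\tau_i,X_i)_{i\le j}$ have intensity at most $\lambda\rho^{j-1}_{r'}(\mathrm dy)\dd r'$. Summing the last inequality, we obtain
\[
\rho^j_r(\varphi)\le\sum_{l=1}^nk_r*\varphi(x_l)+\lambda\int_0^r\rho^{j-1}_{r'}(k_{r-r'}*\varphi)\dd r'.
\]
By induction, $\rho^j_{t-s}(\mathrm dy)\le\sum_l\sum_{i\le j}R^{(i)}_\lambda(t,x_l;s,y)\dd y$. The expected number of branching events is therefore at most $\lambda\sum_lR_\lambda1(t,x_l)$, which is finite by \eqref{eq:Rconst}. So the $j$-th system equals the dual for all large $j$, and Fatou's lemma completes the proof.
\end{proof}

\section{Proofs of Propositions \ref{prop:Duality} and \ref{prop:Uniform}}\label{sec:Proofs}
We introduce the two kinds of jumps one after the other, using a Feynman--Kac identity which is proved in Appendix \ref{sec:FK}.

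\begin{lemma}\label{lem:FK}
Let $(\mathscr G_r)_{r\le t}$ be a filtration satisfying the usual conditions, and let $Y$ be a bounded progressive process. Let $U$ and $A$ be continuous adapted processes starting at $0$, with $U$ of integrable variation and $A$ non-decreasing. Suppose that $Y_\sigma=\tE[Y_t+U_t-U_\sigma\mid\mathscr G_\sigma]$ for every stopping time $\sigma\le t$. Then
\[
\tE Y_0=\tE\Big[e^{-A_t}Y_t+\int_0^te^{-A_r}(\mathrm dU_r+Y_r\dd A_r)\Big].
\]
If $A$ is absolutely continuous, the hypothesis is needed only for deterministic $\sigma$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:Duality}]
Put $\Xi(s,\xi)=\E H(u_s,\xi)$ and, for finite $\xi$, $\Xi'(s,\xi)=\E H'(u_s,\beta_s,\xi)$. By \eqref{eq:Hprime}, $|\Xi'(s,\xi)|\le\sum_ig(s,x_i)$.

\emph{Step 1.} We show that for every finite state $\xi=(\mathbf x,h)$ and every $t\ge0$,
\begin{equation}\label{eq:neutral}
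\Xi(t,\xi)=\tE\Big[\Xi(0,\xi^0_t)+\int_0^t\Xi'(t-r,\xi^0_r)\dd r\Big].
\end{equation}
Let $\zeta_r=((B^i_r)_{i\in I},h)$ be the state moved by the Brownian motions without any mergers. Let $\zeta^{ij}_r$ be obtained from $\zeta_r$ by deleting particle $j$ and setting $v_j=v_i$ in $h$. Define
\[
Y_r=\Xi(t-r,\zeta_r),\qquad
\mathrm dU_r=\Xi'(t-r,\zeta_r)\dd r+\sum_{i<j}\big(\Xi(t-r,\zeta_r^{ij})-Y_r\big)\dd\ell_r^{ij},\qquad U_0=0.
\]
The variation of $U$ is integrable, by \eqref{eq:heat} and \eqref{eq:H0}. We claim that
\begin{equation}\label{eq:free}
\Xi(t,\xi)=\tE[Y_t+U_t].
\end{equation}

Suppose first that $h=\bigotimes_i\phi_i$ with continuous $\phi_i$. Apply It\^o's product formula to the bounded semimartingales $s\mapsto\AB{P_{t-s}u_s(x_i),\phi_i}$ of \eqref{eq:mild}, take expectations, and set $r=t-s$. The initial values give $\tE Y_t$, and the drifts give $\tE\int_0^t\Xi'(t-r,\zeta_r)\dd r$. By \eqref{eq:QV}, the bracket of the pair $i<j$ contributes
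\[
\E\int_0^t\!\!\int G_r(x_i-y)G_r(x_j-y)\Cov_{u_{t-r}(y)}(\phi_i,\phi_j)\prod_{l\ne i,j}\AB{P_ru_{t-r}(x_l),\phi_l}\dd y\dd r.
\]
This is the expectation of the $(i,j)$ term of $U_t$, by the definition of $\Cov$ and the occupation identity
\[
\tE\int_0^t\psi(r,B^i_r)\dd\ell_r^{ij}=\int_0^t\!\!\int G_r(x_i-y)G_r(x_j-y)\psi(r,y)\dd y\dd r.
\]
So \eqref{eq:free} holds for such $h$. Both sides of \eqref{eq:free} are integrals of $h$ against finite signed measures on $E^I$, so it holds for all Borel $h$.

Since \eqref{eq:free} holds for all $t$ and $\mathbf x$, the strong Markov property of Brownian motion gives the hypothesis of Lemma \ref{lem:FK}. Take $A=\sum_{i<j}\ell^{ij}$. Then
\[
\mathrm dU_r+Y_r\dd A_r=\Xi'(t-r,\zeta_r)\dd r+\sum_{i<j}\Xi(t-r,\zeta^{ij}_r)\dd\ell^{ij}_r.
\]
Given the paths, $e^{-A_r}$ is the probability that no merger has occurred by time $r$. Let $\sigma$ be the minimum of $t$ and the first merger time. The lemma then says that
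\[
\Xi(t,\xi)=\tE\Big[\Xi(t-\sigma,\xi^0_\sigma)+\int_0^\sigma\Xi'(t-r,\xi^0_r)\dd r\Big].
\]
Induction on $|I|$ proves \eqref{eq:neutral}.

\emph{Step 2.} We extend \eqref{eq:neutral} to $I=\N$ when $t$ is regular. By \eqref{eq:intensity0},
\[
\tE\int_0^t\sum_{i\in I_r}g(t-r,B^i_r)\dd r\le\sum_{x\in S}\cK g(t,x)<\infty.
\]
So both sides of \eqref{eq:neutral} are integrals of $h$ against finite signed measures on $E^\N$. Suppose that $h$ depends only on the first $m$ coordinates. The map $a_r$ sends $\{1,\dots,m\}$ into itself. The terms of $H'$ with $i>m$ therefore vanish, because $\beta$ has total mass zero. So the identity reduces to Step 1 for the first $m$ particles. The two measures agree on cylinder sets, and hence they are equal.

\emph{Step 3.} We add the branching. Let $t$ be regular and let $\xi$ be any state. For finite states $\xi'$, put
\[
\Theta(s,\xi')=\E H'\big(u_s,\beta_s-c(s,\cdot,u_s(\cdot)),\xi'\big).
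\]
Apply Lemma \ref{lem:FK} with
\[
Y_r=\Xi(t-r,\xi^0_r),\qquad\mathrm dU_r=\Xi'(t-r,\xi^0_r)\dd r,\qquad\mathrm dA_r=\lambda|I_r|\dd r.
\]
The hypothesis holds at time $0$ by Steps 1 and 2. It holds at each fixed time $r>0$ by Step 1 and the Markov property. By \eqref{eq:generator},
\[
\mathrm dU_r+Y_r\dd A_r=\Big(\Theta(t-r,\xi^0_r)+\lambda\sum_{i\in I_r}\Xi\big(t-r,(\xi^0_r)^{i,t-r}\big)\Big)\dd r.
\]
So the lemma gives the case $j=1$ of
\begin{equation}\label{eq:iterate}
\Xi(t,\xi)=\tE\Big[\Xi\big(t-(\tau_j\wedge t),\xi_{\tau_j\wedge t}\big)+\int_0^{\tau_j\wedge t}\Theta(t-r,\xi_r)\dd r\Big].
\end{equation}

Now let $\xi$ be the state associated with $F$. By \eqref{eq:Hprime} and Lemma \ref{lem:intensity},
\begin{equation}\label{eq:crude}
\tE\int_0^t|\Theta(t-r,\xi_r)|\dd r\le\sum_{l=1}^nR_\lambda\cE^c(t,x_l)\le(1+\lambda)\sum_{l=1}^nR_\lambda g(t,x_l)<\infty.
\end{equation}
On $\{\tau_j<t\}$ the time $t-\tau_j$ is almost surely regular, since $\tau_j$ has an absolutely continuous law. So we may apply the case $j=1$ at time $\tau_j$, and \eqref{eq:iterate} follows for all $j$ by induction. Almost surely $\tau_j\wedge t=t$ for large $j$. Dominated convergence now gives \eqref{eq:Duality}, and \eqref{eq:crude} gives the stated bound.
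\end{proof}

\begin{lemma}\label{lem:support}
Let $(u,\beta)$ be a Wright-Fisher field with a constant envelope and deterministic initial value, and let $D\subset E$ be Borel. Put $d_0(y)=u_0(y)(D)$ and $d_1(s,y)=\E[\max\{\beta_s(y)(D),0\}]$. Then
\[
\PP\big(u_t(x)(D)>0\big)\le k_t*d_0(x)+\cK d_1(t,x),\qquad t>0,\ x\in\R.
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:neutral} with infinitely many particles at $x$, and with $h$ the indicator that $v_i\in D$ for some $i$. This is allowed by Step 2, since all times are regular. The left-hand side is $\PP(u_t(x)(D)>0)$. On the right-hand side,
\begin{align*}
H(f,\xi^0_r)&=1-\prod_{i\in I_r}\big(1-f(B^i_r)(D)\big)\le\sum_{i\in I_r}f(B^i_r)(D),\\
H'(f,\eta,\xi^0_r)&=\sum_{i\in I_r}\eta(B^i_r)(D)\prod_{j\in I_r\setminus\{i\}}\big(1-f(B^j_r)(D)\big)\le\sum_{i\in I_r}\max\{\eta(B^i_r)(D),0\}.
\end{align*}
Now apply \eqref{eq:intensity0}.
\end{proof}

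\begin{proof}[Proof of Proposition \ref{prop:Uniform}]
\emph{Step 1.} We prove \eqref{eq:Lip}. After a time shift we may assume that $s=0$. Let $D$ be the complement of the diagonal in $E\times E$. For $z,z'\in\cP$, let $\Pi(z,z')$ be the maximal coupling. It is the sum of $z\wedge z'$, placed on the diagonal, and of $(z-z')^+\otimes(z-z')^-/\|z-z'\|$, the second term being absent if $z=z'$. The map $\Pi$ is measurable, and $\Pi(z,z')(D)=\|z-z'\|$.

Write $w^1,w^2$ for the marginals of $w\in\cP(E\times E)$. On the type space $E\times E$, define the voting drift
\[
\hat c(t,x,w):=\lambda\Big(\Pi\big(\Gamma(t,x,w^1),\Gamma(t,x,w^2)\big)-w\Big).
\]
If $w(D)=0$, then $w^1=w^2$, and so $\hat c(t,x,w)(D)=0$. In general we have $\|w^1-w^2\|\le w(D)$ and $\lambda\|\Gamma(t,x,z)-z\|\le g(t,x)\wedge\lambda$. The triangle inequality therefore gives
\begin{equation}\label{eq:off}
\begin{split}
\hat c(t,x,w)(D)&=\lambda\big(\|\Gamma(t,x,w^1)-\Gamma(t,x,w^2)\|-w(D)\big)\\
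&\le2\big(g(t,x)\wedge\lambda\big)\1_{\{w(D)>0\}}.
\end{split}
\end{equation}

By Proposition \ref{prop:Voting}, there is a solution $w$ with drift $\hat c$ and initial value $\Pi(f,f')$. Its marginals are solutions with data $(c,f)$ and $(c,f')$. Put $d(t,x)=\PP(w_t(x)(D)>0)$. By \eqref{eq:exact},
\[
|Q^c_{0,t}F(f)-Q^c_{0,t}F(f')|=|\E F(w^1_t)-\E F(w^2_t)|\le\sum_{l=1}^nd(t,x_l).
\]
By Lemma \ref{lem:support} and \eqref{eq:off}, for all $t>0$ and $x\in\R$,
\[
d(t,x)\le\int k_t(x-y)\|f(y)-f'(y)\|\dd y+\cK\big(2(g\wedge\lambda)d\big)(t,x).
\]
Iterate this inequality. The remainder after $j$ steps is at most $(2\lambda\cK)^j1$, which tends to $0$ by Lemma \ref{lem:regular}. Hence $d(t,x)\le\int R_{2g}(t,x;0,y)\|f(y)-f'(y)\|\dd y$, and \eqref{eq:Lip} follows.

\emph{Step 2.} We differentiate \eqref{eq:Lip}. Let $\eta:\R\to\mathcal M_0$ be measurable and bounded. For small $\epsilon>0$, the maps
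\[
f^\pm_\epsilon(y):=(1-\epsilon\|\eta(y)\|)f(y)+\epsilon\eta^\pm(y)
\]
take values in $\cP$, and $f_\epsilon^+-f_\epsilon^-=\epsilon\eta$. For a finite state $\xi$, change the factors of the product measure one at a time. This shows that $\epsilon^{-1}(H(f^+_\epsilon,\xi)-H(f^-_\epsilon,\xi))$ is bounded in absolute value by $\sum_i\|\eta(x_i)\|$, and that it tends to $H'(f,\eta,\xi)$ as $\epsilon\downarrow0$. By Lemma \ref{lem:intensity} and \eqref{eq:Rconst}, dominated convergence applies under $\tE$. So \eqref{eq:Lip} yields
\begin{equation}\label{eq:gradient}
|\tE H'(f,\eta,\xi_{t-s})|\le\sum_{l=1}^n\int R_{2g}(t,x_l;s,y)\|\eta(y)\|\dd y.
\end{equation}

Let $t$ be regular. For almost every $s<t$ we have $\sum_l\int R_\lambda(t,x_l;s,y)g(s,y)\dd y<\infty$. For such $s$, truncation and Lemma \ref{lem:intensity} extend \eqref{eq:gradient} to all $\eta$ with $\|\eta\|\le2g(s,\cdot)$. Take $f=u_s$ and $\eta=\beta_s-c(s,\cdot,u_s(\cdot))$, and insert the result into \eqref{eq:Duality}. This gives \eqref{eq:Uniform}.
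\end{proof}

\section{Proof of the weak existence part of Theorem \ref{thm:Main}}\label{sec:Existence}
We need two facts of a standard kind. They are proved in Appendices \ref{sec:limit} and \ref{sec:cont}.

\begin{lemma}\label{lem:limit}
Assume only that $g$ satisfies \eqref{eq:H0}.
\begin{enumerate}
\item Let $(u,\beta)$ be a Wright-Fisher field with envelope $g$, let $\phi\in\mathcal C(E)$, and put $\bar u_t(x)=\AB{u_t(x)-P_tu_0(x),\phi}$. For $j\ge2$, $s,t\in[0,T]$ and $x,y\in\R$,
\[
\E|\bar u_t(x)-\bar u_s(y)|^j\le C_{g,j,T}\|\phi\|_\infty^j\big(|t-s|^{1/2}+|x-y|\big)^{j/2}.
\]
\item Let $u^m$ be solutions with data $(c_m,f)$, where all $c_m$ have envelope $g$. Their laws are tight on $\mathcal C((0,\infty)\times\R,\cP)$. Suppose that $u^m\to u$ almost surely in this space, and that $b$ is a drift with envelope $g$. Suppose also that, for each $\phi\in\mathcal C(E)$ and almost every $(t,x)$,
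\begin{equation}\label{eq:driftconv}
\AB{c_m(t,x,u^m_t(x)),\phi}\to\AB{b(t,x,u_t(x)),\phi}\quad\text{in probability}.
\end{equation}
Then $u$ is a solution with data $(b,f)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cont}
If $\Gamma$ is continuous, then \eqref{eq:SPDE} with the drift \eqref{eq:voting} has a solution for every measurable initial value.
\end{lemma}

For a Borel drift, weak convergence alone does not give \eqref{eq:driftconv}. We choose each approximating drift according to the law of the previous approximate solution. This makes the one-point laws converge in total variation.

\begin{lemma}\label{lem:closure}
Let $b$ be a drift with envelope $g$, and let $f:\R\to\cP$ be measurable. Let $\mathscr C$ be a family of voting drifts with envelope $g$ such that:
\begin{itemize}
\item[(a)] for each $c\in\mathscr C$ there is a solution with data $(c,f)$;
\item[(b)] for each $c\in\mathscr C$, \eqref{eq:Uniform} holds for all $F$, all regular $t$ and all Wright-Fisher fields with envelope $g$;
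\item[(c)] $\inf_{c\in\mathscr C}\int g^{-1}\|b-c\|\dd\mu=0$ for every finite Borel measure $\mu$ on $\R_+\times\R\times\cP$.
\end{itemize}
Then there is a solution with data $(b,f)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We construct a weight for which the iteration contracts. By Lemma \ref{lem:regular}, $V:=\sum_{j\ge0}6^j\cT^j1$ is finite almost everywhere. Define a measure $\pi$ on $(0,\infty)\times\R$ by
\[
\pi(\varphi):=\sum_{j\ge0}6^j\iint\cT^j\varphi(t,x)\,\frac{e^{-t-|x|}}{V(t,x)}\dd x\dd t,\qquad\varphi\ge0.
\]
It is finite and equivalent to Lebesgue measure, and $\pi(\cT\varphi)\le\frac16\pi(\varphi)$. By \eqref{eq:series},
\begin{equation}\label{eq:contract}
\pi\big(R_{2g}(g\varphi)\big)\le\sum_{j\ge0}2^j6^{-j-1}\pi(\varphi)=\tfrac14\pi(\varphi).
\end{equation}

\emph{Step 2.} Take any $c_1\in\mathscr C$. Given $c_m$, let $u^m$ be a solution with data $(c_m,f)$, and let $\mu^m_{t,x}$ be the law of $u^m_t(x)$. By (c), we can choose $c_{m+1}\in\mathscr C$ so that
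\[
\epsilon_m(t,x):=\frac1{g(t,x)}\int\|b-c_{m+1}\|(t,x,z)\,\mu^m_{t,x}(\mathrm dz)
\]
satisfies $\pi(\epsilon_m)\le2^{-m}$. Put $\delta_m(t,x)=\|\mu^{m+1}_{t,x}-\mu^m_{t,x}\|$. Since $0\le\|b-c_{m+1}\|\le2g$,
\begin{equation}\label{eq:self}
\int\|b-c_{m+1}\|(t,x,z)\,\mu^{m+1}_{t,x}(\mathrm dz)\le g(t,x)\,(\epsilon_m+2\delta_m)(t,x).
\end{equation}
Apply (b) to the field $u^{m+1}$ and the drift $c_{m+2}$, with $n=1$. Use \eqref{eq:exact} for $u^{m+2}$, and take the supremum over $\Phi$. By \eqref{eq:self}, at all regular times,
\[
\delta_{m+1}\le R_{2g}\big(g(\epsilon_m+2\delta_m+\epsilon_{m+1})\big).
\]
So \eqref{eq:contract} gives $\pi(\delta_{m+1})\le\frac12\pi(\delta_m)+2^{-m}$. It follows that $\sum_m(\delta_m+\epsilon_m)<\infty$ almost everywhere.

\emph{Step 3.} By Lemma \ref{lem:limit} and Skorohod's representation theorem, we may assume that $u^m\to u$ almost surely along a subsequence. Fix a point $(t,x)$ at which the series of Step 2 converges. Then $\mu^m_{t,x}$ converges in total variation, and its limit must be the law $\mu_{t,x}$ of $u_t(x)$. Let $\psi=\AB{b(t,x,\cdot),\phi}$, which is a bounded Borel function on $\cP$. For every continuous $\psi'$ on $\cP$, along the subsequence,
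\[
\limsup_m\E|\psi(u^m_t(x))-\psi(u_t(x))|\le2\int|\psi-\psi'|\dd\mu_{t,x}.
\]
The right-hand side can be made arbitrarily small. Also $\E\|(b-c_m)(t,x,u^m_t(x))\|\to0$ by \eqref{eq:self}. So \eqref{eq:driftconv} holds, and $u$ is a solution.
\end{proof}

We apply this lemma twice.

\begin{proof}[Proof of Proposition \ref{prop:Voting}]
Let $b=\lambda(\Gamma-z)$ and $g=\lambda\vee1$. Let $\mathscr C$ consist of the drifts $\lambda(\Gamma'-z)$ with $\Gamma'$ continuous. Condition (a) is Lemma \ref{lem:cont}. Condition (b) follows from Proposition \ref{prop:Duality}, since $R_\lambda\le R_{2g}$.

For (c), let $\epsilon>0$. By Lusin's theorem, there is a closed set whose complement has $\mu$-measure less than $\epsilon$, and such that the restriction of $\Gamma$ to it is continuous. The set $\cP$ is a convex subset of a locally convex space. By Dugundji's extension theorem \cite{Dug51}, the restriction therefore extends to a continuous $\cP$-valued map $\Gamma'$. For this $\Gamma'$ the integral in (c) is less than $\epsilon$. So Lemma \ref{lem:closure} applies.
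\end{proof}

\begin{proof}[Proof of the weak existence part of Theorem \ref{thm:Main}]
Let $\mathscr C$ consist of the drifts $b_m$ of \eqref{eq:trunc}. Conditions (a), (b) and (c) of Lemma \ref{lem:closure} follow from Proposition \ref{prop:Voting}, Proposition \ref{prop:Uniform} and \eqref{eq:truncconv}, respectively.
\end{proof}

\section{Proof of Theorem \ref{thm:Sharp}}\label{sec:Sharp}
In this section $E=\{0,1\}$, so $u$ and $\beta$ are real-valued. The drift will act on a sequence of regions $A_j$. If it is active on enough of $A_{j+1}$, it makes $u$ positive on most of $A_j$, where it becomes active in turn. This cascade can be started at $j=\infty$. The quantitative input is an exponential supermartingale bound, of the kind used for super-Brownian motion and in \cite{Tri95}.

\begin{lemma}\label{lem:exp}
Let $(u,\beta)$ be a two-type Wright-Fisher field with $u_0=0$ and an envelope satisfying \eqref{eq:H0}. For $t,\epsilon>0$ and $x\in\R$,
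\[
\E\exp\Big(\int_0^t\!\!\int\frac{G_{t-s}(x-y)}{\epsilon+\sqrt{t-s}}\,\beta_s(y)\dd y\dd s-\frac{u_t(x)}\epsilon\Big)\le1.
\]
\end{lemma}

\begin{proof}
Let $Y_s=P_{t-s}u_s(x)$, and let $N$ be its martingale part in \eqref{eq:mild}. Since $u(1-u)\le u$ and $G_r\le r^{-1/2}$, we have $\mathrm d\AB N_s\le(t-s)^{-1/2}Y_s\dd s$. The function $a_s=(\epsilon+\sqrt{t-s})^{-1}$ satisfies $a_s'=\frac12a_s^2(t-s)^{-1/2}$. Integration by parts for $a_sY_s$ shows that the exponent in the statement equals
\[
-\int_0^ta_s\dd N_s-\int_0^ta_s'Y_s\dd s\le-\int_0^ta_s\dd N_s-\frac12\int_0^ta_s^2\dd\AB N_s.
\]
The exponential of the right-hand side has expectation at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sharp}]
\emph{Step 1.} For $j\ge2$ we choose disjoint sets $A_j$, subsets $A_j'\subset A_j\cap((0,1]\times\R)$, and numbers $\gamma_j>0$ and $\epsilon_j\in(0,1/4]$. The envelope is $g=\sum_{j\ge2}\gamma_j\1_{A_j}$.

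In case (i), take
\[
A_j=A_j'=[4^{-j},2\cdot4^{-j}]\times[0,2^{-j}],\qquad\gamma_j=j^22^j,\qquad\epsilon_j=2^{-j}.
\]
If $1/p+2/q>1$, then $q<\infty$ and $q(1-1/p)<2$. Hence
\[
\int_0^\infty\|g(t,\cdot)\|_p^q\dd t=\sum_{j\ge2}4^{-j}\big(j^22^{j(1-1/p)}\big)^q<\infty.
\]

In case (ii), take $\epsilon_j=\exp(-2^j)$ and
\[
A_j=\R_+\times[\epsilon_j,2\epsilon_j],\qquad A_j'=[2\cdot4^{-j},1]\times[\epsilon_j,2\epsilon_j],\qquad\gamma_j=j^22^{-j}/\epsilon_j.
\]
For $0\le\alpha<1$ we have $\int g\log^\alpha(2+g)\dd x\le C\sum_jj^22^{-(1-\alpha)j}<\infty$. In both cases $g$ satisfies \eqref{eq:H0}.

For each $(t,x)\in A_j'$ there is a set $B\subset A_{j+1}'\cap((0,t)\times\R)$ such that
\begin{equation}\label{eq:B}
\begin{gathered}
\max\{\epsilon_j,|x-y|\}\le2\sqrt{t-s}\le3\cdot2^{-j}\quad\text{for all }(s,y)\in B,\\
\gamma_{j+1}\iint_B\frac{\mathrm ds\,\mathrm dy}{t-s}\ge\frac{j^2}8.
\end{gathered}
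\end{equation}
In case (i), take $B=A_{j+1}$. Its area is $8^{-j-1}$, and on it $\frac12\cdot4^{-j}\le t-s\le2\cdot4^{-j}$. In case (ii), take $B=[t-4^{-j},t-\epsilon_j^2]\times[\epsilon_{j+1},2\epsilon_{j+1}]$. The quantity in the second line of \eqref{eq:B} is then $(j+1)^2(1-j2^{-j-1}\log4)\ge(j+1)^2/2$.

\emph{Step 2.} Choose smooth functions $\chi_j:[0,1]\to[0,1]$ which vanish at $0$ and $1$ and equal $1$ on $[\epsilon_j,1/2]$. Define
\begin{align*}
b(t,x,z)&=\sum_{j\ge2}\gamma_j\1_{A_j}(t,x)\chi_j(z),\\
c_m(t,x,z)&=\sum_{2\le j<m}\gamma_j\1_{A_j}(t,x)\chi_j(z)+\gamma_m\1_{A_m}(t,x)\1_{[0,1/2]}(z).
\end{align*}
Each $c_m$ is bounded and admissible. By Theorem \ref{thm:Main}, there is a solution $u^m$ with data $(c_m,0)$. Put $\beta^m_s(y)=c_m(s,y,u^m_s(y))\ge0$, and
\[
\theta_j=\sup_{(t,x)\in A_j'}\PP\big(u^m_t(x)<\epsilon_j\big)\quad\text{for }2\le j<m,\qquad\theta_m=0.
\]

Fix $j<m$ and $(t,x)\in A_j'$, and take $B$ as in \eqref{eq:B}. Let $\nu$ be the probability measure on $B$ with density proportional to $1/(t-s)$. Let $Z=\nu\{(s,y):\beta^m_s(y)=\gamma_{j+1}\}$. By \eqref{eq:B}, the double integral in Lemma \ref{lem:exp}, with $\epsilon=\epsilon_j$, is at least $2\kappa j^2Z$ for an absolute constant $\kappa>0$. Hence
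\[
\PP\big(u^m_t(x)<\epsilon_j,\ Z\ge\tfrac12\big)\le e^{1-\kappa j^2}.
\]

Now let $(s,y)\in B$, and suppose that $u^m_t(x)<\epsilon_j$ and $\beta^m_s(y)\ne\gamma_{j+1}$. Then either $j+1<m$ and $u^m_s(y)<\epsilon_{j+1}$, or $u^m_s(y)-u^m_t(x)>1/4$. The first event has probability at most $\theta_{j+1}$. By \eqref{eq:B} and the fourth moment bound of Lemma \ref{lem:limit}, the second has probability at most $C4^{-j}$, with $C$ independent of $m$. Therefore
\[
\PP\big(u^m_t(x)<\epsilon_j,\ Z<\tfrac12\big)\le2\,\E\big[(1-Z)\1_{\{u^m_t(x)<\epsilon_j\}}\big]\le2\theta_{j+1}+2C4^{-j}.
\]
Adding the two bounds gives $\theta_j\le2\theta_{j+1}+C'4^{-j}$. Since $\theta_m=0$, it follows that $\theta_j\le2C'4^{-j}$ for all $j<m$.

\emph{Step 3.} Fix $J\ge2$ with $2C'4^{-J}\le1/2$, and a point $(t_0,x_0)\in A_J'$. By Lemma \ref{lem:limit} and Skorohod's representation theorem, we may assume that $u^m\to u$ almost surely along a subsequence. For each $(t,x)$, the function $c_m(t,x,\cdot)$ equals the continuous function $b(t,x,\cdot)$ for all large $m$. So \eqref{eq:driftconv} holds, and $u$ is a solution with data $(b,0)$. By Step 2,
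\[
\PP\big(u_{t_0}(x_0)\ge\epsilon_J\big)\ge\limsup_m\PP\big(u^m_{t_0}(x_0)\ge\epsilon_J\big)\ge\tfrac12.
\]
The zero function is another solution with the same data, so uniqueness in law fails.
\end{proof}

\appendix
\section{}
\subsection{Proof of Lemma \ref{lem:FK}}\label{sec:FK}
Let $\sigma_a=\inf\{r:A_r>a\}\wedge t$. For a bounded measurable function $Z$ on $[0,t]$,
\[
\int_0^te^{-A_r}Z_r\dd A_r=\int_0^\infty e^{-a}Z_{\sigma_a}\1_{\{\sigma_a<t\}}\dd a.
\]
Using the hypothesis at the times $\sigma_a$, and then Fubini's theorem, we get
\begin{align*}
\tE\int_0^te^{-A_r}Y_r\dd A_r&=\tE\int_0^te^{-A_r}(Y_t+U_t-U_r)\dd A_r\\
&=\tE\Big[(1-e^{-A_t})Y_t+\int_0^t(1-e^{-A_r})\dd U_r\Big].
\end{align*}
If $A$ is absolutely continuous, the first equality follows instead by conditioning on $\mathscr G_r$ for each fixed $r$. Subtracting this identity from $\tE Y_0=\tE[Y_t+U_t]$ proves the lemma.\qed

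\subsection{Proof of Lemma \ref{lem:limit}}\label{sec:limit}
(1) We use \eqref{eq:mild}. Let $s\le t$, and put $\varrho=|t-s|^{1/2}+|x-y|$. With $G_r:=0$ for $r\le0$, we have the standard bound
\[
\int_0^t\!\!\int\big(G_{t-r}(x-x')-G_{s-r}(y-x')\big)^2\dd x'\dd r\le C\varrho.
\]
Since $\Cov_z(\phi,\phi)\le\|\phi\|_\infty^2$, the Burkholder--Davis--Gundy inequality gives the claim for the stochastic integrals.

For the drift terms, note that $|\partial_xG_r|\le Cr^{-1/2}G_{2r}$ and $|\partial_rG_r|\le Cr^{-1}G_{2r}$. Together with \eqref{eq:heat}, this gives
\[
|P_{r+t-s}\varphi(x)-P_r\varphi(y)|\le C\varrho^{1/2}r^{-1/(2p)-1/4}\|\varphi\|_p,\qquad0<r\le T.
\]
For $r\le t-s$, the same bound holds for $|P_r\varphi(x)|$. By \eqref{eq:H0}, the function $r^{-1/(2p)-1/4}$ is in $L^{q'}([0,T])$, where $q'$ is conjugate to $q$. By H\"older's inequality, the drift terms differ by at most $C\|\phi\|_\infty\varrho^{1/2}$.

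(2) A countable dense set of functions $\phi$ embeds $\cP$ as a compact subset of $\R^\N$. The functions $\AB{P_tf(x),\phi}$ are locally Lipschitz on $(0,\infty)\times\R$, uniformly in $f$. So (1) and Kolmogorov's criterion give tightness.

Let $M^m$ and $M$ be defined by \eqref{eq:MP} from $(u^m,c_m)$ and $(u,b)$, where $u_0:=f$. On bounded time intervals these processes are bounded by a deterministic constant. By \eqref{eq:driftconv} and dominated convergence, $M_t^m(\varphi,\phi)\to M_t(\varphi,\phi)$ in probability. The right-hand sides of \eqref{eq:QV} converge boundedly. Hence the martingale identities for $M^m$ and for its compensated products, tested against bounded continuous functions of the past, pass to the limit. So the processes $M(\varphi,\phi)$ are martingales for the filtration of $u$, and they satisfy \eqref{eq:QV}. They are continuous for $t>0$. They are continuous at $0$ by Doob's inequality, since $\E M_t(\varphi,\phi)^2\le Ct$.\qed

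\subsection{Proof of Lemma \ref{lem:cont}}\label{sec:cont}
Fix $m\in\N$. Choose distinct points $v_1,\dots,v_d\in E$ and a continuous partition of unity $(\chi_i)_{i\le d}$, with $\chi_i$ supported within distance $1/m$ of $v_i$. Put $J_mz=\sum_i\AB{z,\chi_i}\delta_{v_i}$. We identify the probability measures on $\{v_1,\dots,v_d\}$ with the simplex $\Sigma\subset\R^d$.

Compose $J_m\Gamma(t,x,\cdot)$ with the nearest-point projection from $\R^d$ onto $\Sigma$, and mollify in $z$. This gives a continuous map $\Gamma^m:\R_+\times\R\times\R^d\to\Sigma$ which is Lipschitz in $z$, uniformly in $(t,x)$. We choose the mollifier so that $\Gamma^m$ is within $1/m$ of $J_m\Gamma$ on $[0,m]\times[-m,m]\times\Sigma$. Let $\sigma(a)=\min\{md\,a^+,\sqrt{a^+},1\}$. Take independent white noises $(W^{ij})_{i<j}$, and put $W^{ji}=-W^{ij}$. The system
\[
\partial_tu^i=\tfrac12\Delta u^i+\lambda\big(\Gamma^m_i(t,x,u)-u^i\big)+\sum_{j\ne i}\sigma(u^i)\sigma(u^j)\dot W^{ij},\qquad u_0=J_mP_{1/m}f,
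\]
has Lipschitz coefficients. So it has a continuous solution, by Picard iteration \cite{Wal86, Shi94}.

The noises cancel in $\sum_iu^i$. This sum therefore solves a linear heat equation, whose solution is the constant $1$. Each $u^i$ solves a scalar equation driven by one white noise, with the random coefficients
\[
a\mapsto\lambda\big(\Gamma_i^m(t,x,u_t(x))-a\big),\qquad a\mapsto\sigma(a)\Big(\sum_{j\ne i}\sigma(u^j_t(x))^2\Big)^{1/2}.
\]
They are predictable, continuous in $(x,a)$ and uniformly Lipschitz in $a$. At $a=0$ the drift coefficient is non-negative and the noise coefficient vanishes. Under these conditions a solution with non-negative initial value stays non-negative \cite[Theorem 2.3]{Shi94}. So the solution takes values in $\Sigma$, and defines a $\cP$-valued field $u^{(m)}$.

This field satisfies \eqref{eq:MP} with a drift bounded by $\lambda$. It satisfies \eqref{eq:QV} with $\Cov_z(\phi_1,\phi_2)$ replaced by
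\[
\sum_{i<j}\sigma(z_i)^2\sigma(z_j)^2\big(\phi_1(v_i)-\phi_1(v_j)\big)\big(\phi_2(v_i)-\phi_2(v_j)\big).
\]
On $[0,1]$ we have $0\le a-\sigma(a)^2\le(md)^{-2}$. So this form is dominated by $\Cov_z$, and differs from it by at most $4m^{-2}\|\phi_1\|_\infty\|\phi_2\|_\infty$. Moreover $\sup_z|\AB{J_mz-z,\phi}|\to0$, and hence $\AB{u_0^{(m)}(x),\phi}\to\AB{f(x),\phi}$ for almost every $x$. The proof of Lemma \ref{lem:limit} therefore applies to the sequence $(u^{(m)})$. Condition \eqref{eq:driftconv} holds because $\Gamma$ is continuous. Thus every limit point is a solution.\qed

\end{document}
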